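\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Catalytic and large-sample transformations\\ of pure states under PPT operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when one bipartite pure state can be turned into another by an operation that completely preserves positivity of the partial transpose (a PPT operation), with the help of a pure catalyst. This is possible if and only if the Schmidt coefficients coincide or every R\'enyi entanglement entropy of order $\alpha\in[1/2,\infty)$ strictly decreases. Matthews and Winter treated the case in which both the initial state and the catalyst are maximally entangled. Our criterion covers all pure states of finite negativity, including those of infinite Schmidt rank. We also obtain the optimal zero-error conversion rates and show that every additive PPT monotone of pure states is a barycentre of R\'enyi entropies of order at least $1/2$. For finite Schmidt rank, the deterministic rates are the same under non-entangling and dually non-entangling operations. The proof is real-algebraic: we isolate a class of PPT operations that makes the pure states into a preordered semiring, and we compute its test spectrum.
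\end{abstract}

\maketitle

\section{Introduction}

A {\it bipartite pure state} is described, up to local isometries, by its sequence $p=(p_i)_i$ of Schmidt coefficients, through $\psi_p=\sum_i\sqrt{p_i}\,|ii\>$. A basic question of entanglement theory is when $\psi_p$ can be transformed exactly into $\psi_q$. For local operations and classical communication (LOCC) and finite Schmidt rank, the answer is that $q$ must majorize $p$ \cite{Nielsen}, and separable operations achieve nothing more \cite{GG}.

More transformations become possible with an auxiliary state or with many copies. We call the transformation {\it catalytic} if $\psi_p\otimes\psi_z$ is mapped to $\psi_q\otimes\psi_z$ for some $z$ \cite{JP}. We say that it is possible {\it in large samples} if $\psi_p^{\otimes n}$ can be mapped to $\psi_q^{\otimes n}$ for all large $n$. Under LOCC both notions are governed by the {\it R\'enyi entropies}
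$$
H_\alpha(p)=\frac{1}{1-\alpha}\log\sum_i p_i^\alpha .
$$
Klimesh \cite{Klimesh} and Turgut \cite{Turgut} found the exact catalytic criterion. It involves all positive orders, together with further conditions that depend on the supports. Large samples are treated in \cite{AN,Jensen,FFHT}.

In this work we answer the same questions for {\it PPT operations} \cite{Rains}, the standard relaxation of LOCC. These behave quite differently on pure states. They can raise the Schmidt rank \cite{Ishizaka}, and the exact cost of preparing $\psi_q$ from ebits drops from $H_0(q)$ to $H_{1/2}(q)$ \cite{APE}. The closest earlier work is that of Matthews and Winter \cite{MW}. They discovered that even a maximally entangled state can be a PPT catalyst, and they characterized, in terms of $H_{1/2}$, what can be prepared when the initial state and the catalyst are both maximally entangled. Chitambar {\it et al.}\ \cite{CdVGG} later studied non-entangling and dually non-entangling operations, which can also increase the entropies of order below $1/2$. The entropies of order at least $1/2$, on the other hand, are known to be monotones, because they are the pure-state values of R\'enyi relative entropies of entanglement; see \cite{ZHC}. These results point to $[1/2,\infty]$ as the relevant range of orders. To our knowledge, it has remained open whether these entropies are a complete set of constraints when the initial state is arbitrary.

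We show that they are. Let $p\neq q$ be Schmidt sequences, finite or infinite, with $\sum_i\sqrt{p_i}<\infty$ and $\sum_i\sqrt{q_i}<\infty$. Theorem \ref{thm:main} states that a catalytic PPT transformation of $\psi_p$ into $\psi_q$ exists if and only if
$$
H_\alpha(p)>H_\alpha(q)\qquad\text{for all }\alpha\in[1/2,\infty).
$$
No genericity assumption is made, and the catalyst can be taken finite dimensional. If the inequality is also strict at $\alpha=\infty$, the transformation is possible in large samples. It follows that the optimal exact conversion rate is
$$
r(p\to q)=\min_{1/2\leq\alpha\leq\infty}\frac{H_\alpha(p)}{H_\alpha(q)}.
$$
The known exact cost $H_{1/2}$ and exact yield $H_\infty$ are the special cases in which one of the two states is an ebit.

Our method comes from Haapasalo's work on statistical experiments \cite{Haapasalo26}. There the comparison of experiments is encoded in a preordered semiring. The monotone homomorphisms and derivations of the semiring are found by squeezing a general element between finite ones, and Fritz's {\it Vergleichsstellensatz} \cite{FritzII} then supplies the transformations.

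The obstacle in our setting is addition. The sum of two Schmidt sequences is a coherent superposition, and a PPT operation acting on one branch need not extend to one that preserves coherence with the other branch. We therefore restrict to operations that also keep the input coherent with a fixed product vector. These do give a preordered semiring. Its preorder contains the LOCC preorder, so its spectrum can only consist of R\'enyi entropies. One explicit family of PPT channels then removes all orders below $1/2$, and no other protocol has to be designed.

Section \ref{sec:bg} recalls the Vergleichsstellensatz and fixes our conventions for states and channels. In Section \ref{sec:semiring} we construct the semiring and bound its test spectrum. Section \ref{sec:appl} proves the strict monotonicity of the entropies, the main theorem, the barycentric representation, the rate formulas and the extension to other classes of operations. Section \ref{sec:concl} discusses what remains open.

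\section{Background}\label{sec:bg}

We fix the following notation.
\begin{itemize}
\item Logarithms are to base 2, and $t_+=\max\{t,0\}$.
\item $[\xi]=|\xi\>\<\xi|$ for a vector $\xi$, and $[0]=|0\>\<0|$.
\item $\R_+$ is the usual ordered semiring of non-negative reals, and $\T\R_+$ is the same ordered set with maximum as its addition. The superscript ${\rm op}$ reverses the order.
\end{itemize}

\subsection{Preordered semirings and their test spectra}

A {\it preordered semiring} is a commutative semiring $S$ with a preorder $\succeq$ that is preserved by adding and by multiplying by any element. We write $\sim$ for the equivalence relation generated by $\succeq$. An element $u\succeq1$ is a {\it power universal} if, whenever $x\succeq y$, we have $yu^k\succeq x$ for some $k\in\N$. We call $S$ a {\it zerosumfree preordered semidomain} if the non-zero elements are closed under sums and products and $0\succeq x\succeq0$ forces $x=0$.

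Suppose that $S$ carries a surjective homomorphism $\|\cdot\|:S\to\R_+$ with trivial kernel such that
\begin{equation}\label{eq:norm}
x\succeq y\ \Rightarrow\ \|x\|=\|y\|\ \Rightarrow\ x\sim y.
\end{equation}
A monotone homomorphism $f$ on $S$ is {\it degenerate} if $x\succeq y$ implies $f(x)=f(y)$. Note that this is the case whenever $f(u)=1$ for a power universal $u$. A {\it derivation} is an additive map $\Delta:S\to\R$ with $\Delta(xy)=\Delta(x)\|y\|+\|x\|\Delta(y)$.

\begin{definition}
Fix a power universal $u$. The {\it test spectrum} of $S$ consists of the following functions on $\{x\in S\mid\|x\|=1\}$:
\begin{itemize}
\item $\log f/\log f(u)$, where $f$ is a nondegenerate monotone homomorphism from $S$ to $\R_+$, $\R_+^{\rm op}$, $\T\R_+$ or $\T\R_+^{\rm op}$;
\item the monotone derivations $\Delta$ with $\Delta(u)=1$.
\end{itemize}
\end{definition}

Each of these functions is monotone and turns products into sums. We need the following case of \cite[Theorem 8.6]{FritzII}, in the formulation of \cite{Haapasalo26}.

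\begin{theorem}\label{thm:V}
Let $S$ be a zerosumfree preordered semidomain with a power universal $u$ and a homomorphism $\|\cdot\|$ as above. Let $\|x\|=\|y\|=1$, and suppose that $D(x)>D(y)$ for every $D$ in the test spectrum. Then $xz\succeq yz$ for $z=u^k\sum_{\ell=0}^nx^\ell y^{n-\ell}$ with suitable $k$ and $n$. If $x$ is a power universal, then also $x^n\succeq y^n$ for all sufficiently large $n$.
\end{theorem}

\subsection{Schmidt sequences and PPT channels}

A {\it Schmidt sequence} is a finite or countable family $x=(x_i)_{i\in I_x}$ of positive numbers with $\sum_i\sqrt{x_i}<\infty$. We identify sequences that differ by a relabelling or by added zeros. We put $\|x\|=\sum_ix_i$ and $\psi_x=\sum_i\sqrt{x_i}\,|ii\>$. The summability condition says that $\psi_x$ has finite negativity. Concatenation is written $x\oplus y$, and $x\otimes y=(x_iy_j)_{i,j}$. The one-entry sequence with entry $t$ is $(t)$, and $u_K=(1/K,\ldots,1/K)$ has $K$ entries.

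Let $\mc P$ be the set of Schmidt sequences with $\|p\|=1$. We call $p\in\mc P$ {\it entangled} if $p\neq(1)$. As usual, $H_1$ is the Shannon entropy and $H_\infty(p)=-\log\max_ip_i$. For $p\in\mc P$, the function $\alpha\mapsto H_\alpha(p)$ is finite, continuous and non-increasing on the compact interval $[1/2,\infty]$, and it is additive under $\otimes$. The power sums $\sum_ip_i^n$, $n\in\N$, determine $p$.

A {\it channel} is a completely positive trace-preserving map between the trace classes of separable Hilbert spaces. Let $\Gamma$ denote transposition of the second party's indices. A bipartite channel $\Lambda$ is {\it PPT} if there is a channel $\Lambda^\Gamma$ such that
\begin{equation}\label{eq:ppt}
\Lambda^\Gamma(X^\Gamma)=\Lambda(X)^\Gamma
\end{equation}
whenever $X$ and $X^\Gamma$ are both of trace class. It is enough to check \eqref{eq:ppt} on matrix units, as one sees by compressing $X$ with local finite-rank projections. For a finite-dimensional input, the condition says that the Choi operator has a positive partial transpose. PPT channels are closed under composition and tensor products, and they include every channel with product Kraus operators. For $p,q\in\mc P$ we write $p\to q$ if some PPT channel maps $[\psi_p]$ to $[\psi_q]$.

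\section{The PPT semiring}\label{sec:semiring}

Let $S$ be the semiring of all Schmidt sequences under $\oplus$ and $\otimes$. Its zero is the empty sequence and its unit is $(1)$. We add a new label $0$ to every index set and call $\omega=|00\>$ the {\it vacuum}. Thus $\psi_x$ and $\omega$ both lie in $\ell^2(I_x\cup\{0\})^{\otimes2}$.

\begin{definition}\label{def:order}
We write $x\succeq y$ if there are a PPT channel with a Stinespring isometry $V$, and a unit vector $e$ in its environment, such that
$$
V\psi_x=\psi_y\otimes e,\qquad V\omega=\omega\otimes e .
$$
\end{definition}

Allowing larger local spaces does not change this relation. Indeed, local isometries, and local channels that undo them, have product Kraus operators. The relation is reflexive and transitive, and $p\succeq q$ implies $p\to q$ for $p,q\in\mc P$. The role of the vacuum is explained by the first lemma.

\begin{lemma}\label{lem:compat}
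If $x\succeq y$, then $(x\otimes w)\oplus z\succeq(y\otimes w)\oplus z$ for all $w,z\in S$. Hence $S$ is a preordered semiring.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $V$ witness $x\succeq y$. Add a second bipartite system whose local basis is labelled by the disjoint union of $I_w$, $I_z$ and $\{0\}$. The vector $\psi_x\otimes\psi_w+\omega\otimes\psi_z$ has Schmidt sequence $(x\otimes w)\oplus z$, and $\omega\otimes\omega$ serves as its vacuum. The channel $\Lambda\otimes{\rm id}$ is PPT. Its Stinespring isometry sends these two vectors to $(\psi_y\otimes\psi_w+\omega\otimes\psi_z)\otimes e$ and $(\omega\otimes\omega)\otimes e$.
\end{proof}

We shall use only two kinds of transformations. The first is Nielsen's protocol \cite{Nielsen}, which respects the vacuum.

\begin{lemma}\label{lem:mix}
If $x$ and $y$ are finite, $\|x\|=\|y\|$, and $y$ majorizes $x$, then $x\succeq y$. Moreover, $x\succeq(\|x\|)$ for every non-zero $x\in S$.
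\end{lemma}

\begin{proof}
Pad $y$ with zeros. In both cases we can write $x_i=\sum_jt_jy_{\pi_j(i)}$ for $i\in I_x$, where $(t_j)_j$ is a probability sequence and each $\pi_j$ is an injection whose range contains the support of $y$. In the first case this is Birkhoff's theorem. In the second, take $t_j=x_j/\|x\|$ and let $\pi_j$ send $j$ to the non-zero entry. Put
$$
E_j=\sqrt{t_j}\,[0]+\sum_i\sqrt{\frac{t_jy_{\pi_j(i)}}{x_i}}\,|\pi_j(i)\>\<i|,\qquad U_j=[0]+\sum_i|\pi_j(i)\>\<i|.
$$
The $U_j$ are isometries and $\sum_jE_j^*E_j=I$, so the $E_j\otimes U_j$ are the Kraus operators of a PPT channel. They send $\psi_x$ to $\sqrt{t_j}\,\psi_y$ and $\omega$ to $\sqrt{t_j}\,\omega$.
\end{proof}

The second kind extends the dilution channel of \cite{APE,MW} to the vacuum. It is the only place where we go beyond LOCC.

\begin{lemma}\label{lem:dilute}
Let $q\in\mc P$ and $s=\sum_k\sqrt{q_k}$. Then $u_K\succeq q$ for every integer $K\geq s^2+1$.
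\end{lemma}

\begin{proof}
Write $\Phi=\psi_{u_K}$ and $\varphi=\psi_q$. Let $\Pi=\sum_{i=1}^K|i\>\<i|$, and let $\tau=\sum_k\tau_k|k\>\<k|$ be the state with $\tau_k=\sqrt{q_k}/s$. With $M=|\varphi\>\<\Phi|+[\omega]$, define
\begin{equation}\label{eq:channel}
\begin{aligned}
\Lambda(X)={}&MXM^*+\tr\big((\Pi\otimes\Pi-[\Phi])X\big)\,\tau\otimes\tau\\
&+\tr\big((\Pi\otimes[0])X\big)\,\tau\otimes[0]+\tr\big(([0]\otimes\Pi)X\big)\,[0]\otimes\tau .
\end{aligned}
\end{equation}
This is a channel. The Kraus operator $M$ sends $\Phi$ to $\varphi$ and fixes $\omega$, and the remaining Kraus operators annihilate both vectors. It remains to check that $\Lambda$ is PPT.

Writing the input system first, the Choi operator is
\begin{align*}
J={}&[\Phi\otimes\varphi+\omega\otimes\omega]+(\Pi\otimes\Pi-[\Phi])\otimes(\tau\otimes\tau)\\
&+(\Pi\otimes[0])\otimes(\tau\otimes[0])+([0]\otimes\Pi)\otimes([0]\otimes\tau).
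\end{align*}
Group each party's input and output labels into a pair. Denote pairs of non-zero labels by $a=(i,k)$ and $b$, and denote the pair $(0,0)$ by $o$. Then
$$
\Phi\otimes\varphi+\omega\otimes\omega=|o\>|o\>+\sum_{a=(i,k)}\frac{s\tau_k}{\sqrt K}\,|a\>|a\>.
$$
Let $F$ and $F'$ be the swaps of the two inputs and of the two outputs. We have $[\Phi]^\Gamma=F/K$ and $[\varphi]^\Gamma=s^2F'(\tau\otimes\tau)$. Consequently $J^\Gamma$ is the direct sum of a zero block and the following blocks.
\begin{itemize}
\item On $|o\>|o\>$ it equals 1.
\item On the plane spanned by $|a\>|o\>$ and $|o\>|a\>$, for $a=(i,k)$, it equals
$$
\tau_k\begin{pmatrix}1&s/\sqrt K\\ s/\sqrt K&1\end{pmatrix}.
$$
\item On the closed span of the vectors $|a\>|b\>$ it equals
$$
\Big(I-\frac1K\,F\otimes I+\frac{s^2}{K}\,F\otimes F'\Big)\big(I\otimes(\tau\otimes\tau)\big).
$$
\end{itemize}
The second block is positive because $s^2\leq K$. In the third, the two factors commute, and the first factor is at least $1-(1+s^2)/K\geq0$.
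\end{proof}

We can now verify the hypotheses of Theorem \ref{thm:V}.

\begin{proposition}\label{prop:pu}
The semiring $S$ is a zerosumfree preordered semidomain, and $\|\cdot\|$ satisfies \eqref{eq:norm}. Every entangled $p\in\mc P$ is a power universal.
\end{proposition}

\begin{proof}
Since $V$ is an isometry, $x\succeq y$ implies $\|x\|=\|y\|$. If $\|x\|=\|y\|=m>0$, then $x\succeq(m)\preceq y$ by Lemma \ref{lem:mix}. The semidomain properties are now immediate.

Let $p$ be entangled. Merging all its entries but one gives $p\succeq p'$, where $p'$ has two entries, both smaller than 1. Given $K$, all entries of $p'^{\otimes k}$ are at most $1/K$ when $k$ is large. Then $u_K$ majorizes $p'^{\otimes k}$, so $p^{\otimes k}\succeq u_K$. If $x\succeq y$ with $\|x\|=m>0$, we choose $K$ as in Lemma \ref{lem:dilute} for the normalization of $x$ and obtain
$$
y\otimes p^{\otimes k}\succeq(m)\otimes u_K\succeq x.\qedhere
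$$
\end{proof}

From now on we take $u=u_2$ as the fixed power universal.

\subsection{The monotone homomorphisms and derivations of the PPT semiring}

Following \cite{Haapasalo26}, we reduce the classification to finite elements by a two-sided approximation. The upper approximation has no LOCC counterpart, since it produces infinite Schmidt rank from finite rank.

\begin{lemma}\label{lem:sandwich}
For every $p\in\mc P$ there are finite $p_N^\pm\in\mc P$ such that $p_N^+\succeq p\succeq p_N^-$ and $H_\alpha(p_N^\pm)\to H_\alpha(p)$ uniformly in $\alpha\in[1/2,\infty]$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $p$ is infinite and arranged in decreasing order. Let $h=(p_1,\ldots,p_N)$, and put
$$
m=\sum_{i>N}p_i,\qquad r=\sum_{i>N}\sqrt{p_i},\qquad K=\lceil1+r^2/m\rceil .
$$
Define $p_N^-=h\oplus(m)$ and $p_N^+=h\oplus\big((m)\otimes u_K\big)$. Lemmas \ref{lem:compat}, \ref{lem:mix} and \ref{lem:dilute} give $p_N^+\succeq p\succeq p_N^-$.

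The square roots of the entries outside $h$ sum to $r$ for $p$, to $\sqrt m$ for $p_N^-$, and to $\sqrt{mK}\leq\sqrt{r^2+2m}$ for $p_N^+$. All three sums tend to zero. On $[0,1]$, the functions $t^\alpha$ with $\alpha\geq1/2$ and $-t\log t$ are bounded by a constant times $\sqrt t$. Hence the entropies converge for each $\alpha\in[1/2,\infty]$. Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Every element of the test spectrum of $S$ equals $H_\alpha$ on $\mc P$ for some $\alpha\in[1/2,\infty]$.
\end{proposition}

\begin{proof}
We first consider finite sequences. Apart from the exclusion of $\alpha<1/2$, this part repeats the classification known for ordinary majorization \cite{FFHT}.

Let $f$ be a nondegenerate monotone homomorphism, so that $f(u)\neq1$. The function $g(t)=f((t))$ is positive and multiplicative on $(0,\infty)$. If it is non-decreasing, it is a power function. By Lemma \ref{lem:mix} we have
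\begin{equation}\label{eq:moves}
(t,t')\succeq(t+t'),\qquad u\succeq(t,1-t)\quad(0<t<1).
\end{equation}

Suppose that $f$ takes values in $\R_+^{\rm op}$ or $\T\R_+^{\rm op}$. The first relation in \eqref{eq:moves} gives $g(t)\leq g(t+t')$, so $g(t)=t^\alpha$ with $\alpha\geq0$. In the first case $f(x)=\sum_ix_i^\alpha$, and $f(u)<1$ means that $\alpha>1$. The resulting function is $H_\alpha$. In the second case $f(x)=\max_ix_i^\alpha$ with $\alpha>0$, and the resulting function is $H_\infty$.

Suppose that $f$ takes values in $\T\R_+$. The second relation gives $f(u)=g(1/2)\geq g(1/4)=f(u)^2$. Together with $f(u)\geq1$ this yields $f(u)=1$, so this case does not occur.

Suppose that $f$ takes values in $\R_+$. The second relation shows that $g$ is bounded on $(0,1)$. By multiplicativity it is then at most 1 there, so it is non-decreasing. Thus $f(x)=\sum_ix_i^\alpha$, and $f(u)>1$ means that $\alpha<1$. For $N\geq2$ consider
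$$
q^{(N)}=\big(1-N^{-1},\underbrace{N^{-2},\ldots,N^{-2}}_{N}\big).
$$
The square roots of its entries sum to at most 2, so $u_5\succeq q^{(N)}$ by Lemma \ref{lem:dilute}. Therefore
$$
5^{1-\alpha}\geq f(q^{(N)})\geq N^{1-2\alpha}\qquad\text{for all }N\geq2,
$$
which forces $\alpha\geq1/2$.

Now let $\Delta$ be a monotone derivation with $\Delta(u)=1$. On $\mc P$ it is additive under $\otimes$. Since $\Delta(u_K)$ is non-decreasing in $K$ and $u_K^{\otimes n}=u_{K^n}$, we have $\Delta(u_K)=\log K$. For a finite $p\in\mc P$, split $p^{\otimes n}$ into its type classes $T$, with total weights $w=(w_T)_T$. Thus $p^{\otimes n}=\bigoplus_T(w_T)\otimes u_{|T|}$, and the Leibniz rule gives
$$
n\Delta(p)=\Delta(w)+\sum_Tw_T\log|T|.
$$
The same identity holds with $H_1$ in place of $\Delta$. Both $\Delta(w)$ and $H_1(w)$ lie between 0 and the logarithm of the number of types, which is $O(\log n)$. Hence $\Delta(p)=H_1(p)$.

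We have shown that each $D$ in the test spectrum agrees on finite elements of $\mc P$ with some $H_\alpha$, $\alpha\in[1/2,\infty]$. For general $p$, monotonicity gives $H_\alpha(p_N^+)\geq D(p)\geq H_\alpha(p_N^-)$. Lemma \ref{lem:sandwich} completes the proof.
\end{proof}

\section{R\'enyi entropies and their applications in PPT transformations}\label{sec:appl}

An exact criterion requires strict monotonicity of the entropies, and it must hold for all PPT channels, not only those of Definition \ref{def:order}. We derive it from the quantities
$$
W_\lambda(x)=\sum_i\Big(x_i-(\sqrt{x_i}-\lambda)_+^2\Big),\qquad\lambda>0.
$$
They are Legendre-type transforms of the distillation norms used in \cite{RFWG}. Optimizing one coordinate at a time shows that
\begin{equation}\label{eq:W}
W_\lambda(x)=\max\big\{2\,{\rm Re}\<\xi,\psi_x\>-\|\xi\|^2\ \big|\ |\<ii|\xi\>|\leq\lambda\text{ for all }i\big\}.
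\end{equation}
The maximum is attained at $\xi=\sum_i\min\{\sqrt{x_i},\lambda\}|ii\>$.

\begin{lemma}\label{lem:W}
Let $\Lambda$ be completely positive and trace non-increasing, with $\Lambda(|ii\>\<ii|)^\Gamma\geq0$ for all $i$. If $\Lambda([\psi_x])=[\psi_y]$ with $y\neq0$, then $W_\lambda(x)\geq W_\lambda(y)$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
A Stinespring contraction $V$ of $\Lambda$ satisfies $V\psi_x=\psi_y\otimes e$ for a unit vector $e$. Put $L=(I\otimes\<e|)V$. Then
\begin{equation}\label{eq:L}
\|L\|\leq1,\qquad L\psi_x=\psi_y,\qquad LXL^*\leq\Lambda(X)\quad\text{for }X\geq0.
\end{equation}
Let $\eta$ be the maximizer in \eqref{eq:W} for $y$, and let $\xi=L^*\eta$. Then $\<\xi,\psi_x\>=\<\eta,\psi_y\>$ and $\|\xi\|\leq\|\eta\|$. The operator norm of $[\eta]^\Gamma$ is the largest Schmidt coefficient of $\eta$, which is at most $\lambda^2$. Hence
$$
|\<ii|\xi\>|^2\leq\tr\big([\eta]\,\Lambda(|ii\>\<ii|)\big)=\tr\big([\eta]^\Gamma\Lambda(|ii\>\<ii|)^\Gamma\big)\leq\lambda^2 .
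$$
So $\xi$ is admissible in \eqref{eq:W} for $x$, and it attains a value of at least $W_\lambda(y)$.
\end{proof}

Direct integration of each term gives
\begin{equation}\label{eq:int1}
2\alpha(2\alpha-1)\int_0^\infty W_\lambda(x)\lambda^{2\alpha-3}\,d\lambda=\frac{1}{1-\alpha}\sum_ix_i^\alpha,\qquad\tfrac12<\alpha<1.
\end{equation}
For $\alpha>1$ the same formula holds with $W_\lambda(x)-\|x\|$ in place of $W_\lambda(x)$. For $p,q\in\mc P$ we therefore have
\begin{equation}\label{eq:int2}
2\alpha(2\alpha-1)\int_0^\infty\big(W_\lambda(p)-W_\lambda(q)\big)\lambda^{2\alpha-3}\,d\lambda=\frac{\sum_ip_i^\alpha-\sum_iq_i^\alpha}{1-\alpha}
\end{equation}
for all $\alpha\in(1/2,\infty)$. At $\alpha=1$ the right-hand side is read as its limit, $(\ln2)(H_1(p)-H_1(q))$. In all cases it has the same sign as $H_\alpha(p)-H_\alpha(q)$.

\begin{proposition}\label{prop:strict}
Let $p\neq q$ be in $\mc P$, and let $\Lambda$ be a channel with $\Lambda([\psi_p])=[\psi_q]$.
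\begin{itemize}
\item[(a)] If $\Lambda(|ii\>\<ii|)^\Gamma\geq0$ for all $i$, then $H_\alpha(p)>H_\alpha(q)$ for $\alpha\in(1/2,\infty)$, and $H_\alpha(p)\geq H_\alpha(q)$ for $\alpha\in\{1/2,\infty\}$.
\item[(b)] If $\Lambda$ is PPT, then in addition $H_{1/2}(p)>H_{1/2}(q)$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\lambda\mapsto W_\lambda(p)-W_\lambda(q)$ is continuous, and it is non-negative by Lemma \ref{lem:W}. It does not vanish identically, because the second derivative of $W_\lambda(p)$ is $-2\,\#\{i\mid\sqrt{p_i}>\lambda\}$ almost everywhere. Now \eqref{eq:int2} and continuity in $\alpha$ give (a).

For (b), suppose that $H_{1/2}(p)=H_{1/2}(q)$. Let $[\psi_p]^\Gamma=R_+-R_-$ be the decomposition into positive and negative parts. Then
$$
R_p:=R_++R_-=\sum_{i,j}\sqrt{p_ip_j}\,|ij\>\<ij|
$$
has trace $2^{H_{1/2}(p)}$. Define $R_q$ in the same way. By \eqref{eq:ppt},
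$$
[\psi_q]^\Gamma=\Lambda^\Gamma(R_+)-\Lambda^\Gamma(R_-).
$$
The traces of these two positive operators add up to the trace norm of their difference, so they are its positive and negative parts. Hence $\Lambda^\Gamma(R_p)=R_q$. Both $R_p$ and $R_q$ are invariant under $\Gamma$, so $\Lambda(R_p)=R_q$.

We finish with the usual variational argument for quasi-entropies \cite{Petz}. For $t>0$,
$$
\min_\xi\Big(\|\psi_p-\xi\|^2+\frac1t\<\xi,R_p\xi\>\Big)=\<\psi_p,R_p(R_p+t)^{-1}\psi_p\>=1-t\sum_i\frac{p_i}{p_i+t}.
$$
Take $L$ as in \eqref{eq:L}. It satisfies $LR_pL^*\leq R_q$. It also satisfies $L^*\psi_q=\psi_p$, because it is a contraction that preserves the norm of $\psi_p$. If $\eta$ is the minimizer for $q$, the trial vector $\xi=L^*\eta$ shows that the minimum for $p$ is at most the minimum for $q$. That is,
\begin{equation}\label{eq:stieltjes}
\sum_i\frac{p_i}{p_i+t}\geq\sum_i\frac{q_i}{q_i+t}\qquad\text{for all }t>0.
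\end{equation}
Integrating the two sides against $t^{-1/2}dt$ gives $\pi\sum_i\sqrt{p_i}$ and $\pi\sum_i\sqrt{q_i}$, which are equal. So \eqref{eq:stieltjes} is an equality for all $t>0$. Comparing the poles and residues of the two sides gives $p=q$, a contradiction.
\end{proof}

\subsection{Conditions for catalytic and large-sample transformations}

We now combine the test spectrum with strict monotonicity. As in the LOCC case \cite{Turgut}, a tie at $\alpha=\infty$ is removed by cancelling common entries. Lemma \ref{lem:compat} is what makes this cancellation legitimate for PPT channels.

\begin{theorem}\label{thm:main}
For $p\neq q$ in $\mc P$, the following are equivalent.
\begin{itemize}
\item[(i)] $p\otimes z\to q\otimes z$ for some $z\in\mc P$.
\item[(ii)] $p\otimes z\to q\otimes z$ for some finite $z\in\mc P$.
\item[(iii)] $H_\alpha(p)>H_\alpha(q)$ for all $\alpha\in[1/2,\infty)$.
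\end{itemize}
If {\rm(iii)} holds and $H_\infty(p)>H_\infty(q)$, then $p^{\otimes n}\to q^{\otimes n}$ for all sufficiently large $n$. Conversely, if $p^{\otimes n}\to q^{\otimes n}$ for some $n$, then {\rm(iii)} holds.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Power sums are multiplicative and determine a sequence, so $p\otimes z\neq q\otimes z$ and $p^{\otimes n}\neq q^{\otimes n}$. Proposition \ref{prop:strict} and additivity therefore show that (i) implies (iii), and they also give the last claim.

Suppose that the inequalities are strict on all of $[1/2,\infty]$. Then $p$ is entangled, so it is a power universal by Proposition \ref{prop:pu}. Proposition \ref{prop:spectrum} and Theorem \ref{thm:V} give $p^{\otimes n}\succeq q^{\otimes n}$ for all large $n$.

It remains to show that (iii) implies (ii). Remove the entries that $p$ and $q$ have in common, counted with multiplicity, and write
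$$
p=c\oplus\big((m)\otimes p'\big),\qquad q=c\oplus\big((m)\otimes q'\big).
$$
Here $m>0$, and $p',q'\in\mc P$ have no entry in common. We have
$$
\sum_ip_i^\alpha-\sum_iq_i^\alpha=m^\alpha\Big(\sum_ip_i'^{\,\alpha}-\sum_iq_i'^{\,\alpha}\Big)
$$
and $H_1(p)-H_1(q)=m\big(H_1(p')-H_1(q')\big)$. Hence $p'$ and $q'$ also satisfy (iii). In the limit we get $H_\infty(p')\geq H_\infty(q')$, and this inequality is strict because the largest entries differ.

By compactness of $[1/2,\infty]$ and Lemma \ref{lem:sandwich}, there are finite $a,b\in\mc P$ such that $p'\succeq a$, $b\succeq q'$, and $H_\alpha(a)>H_\alpha(b)$ on $[1/2,\infty]$. Theorem \ref{thm:V} and Proposition \ref{prop:spectrum} give $a\otimes z\succeq b\otimes z$. The formula for $z$ shows that it is finite, and multiplying by $(1/\|z\|)$ normalizes it. Then $p'\otimes z\succeq q'\otimes z$, and Lemma \ref{lem:compat} gives $p\otimes z\succeq q\otimes z$.
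\end{proof}

For example, a two-mode squeezed state, with $q_i=(1-t)t^i$ for $i\geq0$ and $0<t<1$, belongs to $\mc P$. The theorem decides exactly which finite-rank states can be converted into it catalytically. Under LOCC with a finite-dimensional catalyst there are none.

If the output is allowed an arbitrarily small error, the inequalities become non-strict, and mixed catalysts bring no advantage.

\begin{corollary}
For $p,q\in\mc P$, the following are equivalent.
\begin{itemize}
\item[(i)] $H_\alpha(p)\geq H_\alpha(q)$ for all $\alpha\in[1/2,\infty]$.
\item[(ii)] $q$ is an $\ell^1$-limit of sequences $q'\in\mc P$ such that $p\otimes z\to q'\otimes z$ for some finite $z$, which may depend on $q'$.
\item[(iii)] $q$ is an $\ell^1$-limit of sequences $q'\in\mc P$ such that a PPT channel maps $[\psi_p]\otimes\nu$ to $[\psi_{q'}]\otimes\nu$ for some finite-dimensional bipartite state $\nu$, which may depend on $q'$.
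\end{itemize}
\end{corollary}

\begin{proof}
Assume (i). If $q=(1)$, then $p\to q$. Otherwise, move a small mass from the second largest entry of $q$ to the largest. This strictly lowers every $H_\alpha$, so Theorem \ref{thm:main} gives (ii). Clearly (ii) implies (iii).

Assume (iii). The state $\nu$ can be prepared from some $\psi_{u_K}$ by teleportation. Using it $n$ times and then discarding it gives $p^{\otimes n}\otimes u_K\to q'^{\otimes n}$. Hence $nH_\alpha(p)+\log K\geq nH_\alpha(q')$ for all $n$, so $H_\alpha(p)\geq H_\alpha(q')$. Each $H_\alpha$ is lower semicontinuous in $\ell^1$, which gives (i).
\end{proof}

\subsection{Barycentric representations of additive monotones}

An {\it additive PPT monotone} is a map $E:\mc P\to\R$ such that $E(p\otimes q)=E(p)+E(q)$ for all $p$ and $q$, and $E(p)\geq E(q)$ whenever $p\to q$. No continuity is assumed. The following proof uses the functional-analytic argument of \cite{MPST}, which was adapted to semirings in \cite{Haapasalo25,Haapasalo26}.

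\begin{theorem}\label{thm:bary}
The additive PPT monotones are exactly the maps
$$
E(p)=\int_{[1/2,\infty]}H_\alpha(p)\,d\mu(\alpha),
$$
where $\mu$ is a finite positive Borel measure on $[1/2,\infty]$.
\end{theorem}

\begin{proof}
Such integrals are additive PPT monotones by Proposition \ref{prop:strict}. Conversely, let $E$ be given, and write $h_p\in C([1/2,\infty])$ for the function $\alpha\mapsto H_\alpha(p)$.

If $h_p\geq h_q$, then the entropies of $p^{\otimes n}\otimes u$ are strictly larger than those of $q^{\otimes n}$. The large-sample part of Theorem \ref{thm:main} gives $nE(p)+E(u)\geq nE(q)$ for all $n$. Hence $E(p)\geq E(q)$.

The functions $(h_p-h_q)/n$ form a rational vector space containing the constant $1=h_u$. By the previous paragraph and additivity, the assignment
$$
(h_p-h_q)/n\mapsto\big(E(p)-E(q)\big)/n
$$
is well defined, additive and positive. It is therefore bounded by $E(u)$ times the supremum norm. Extend it first by continuity and then by the Hahn--Banach theorem. The extension attains its norm at the constant 1, so it is positive. The Riesz representation theorem provides $\mu$.
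\end{proof}

\subsection{Optimal achievable rates}

Let $r(p\to q)$ be the supremum of $\liminf_nm_n/n$ over all sequences $(m_n)_n$ such that $p^{\otimes n}\to q^{\otimes m_n}$ for all large $n$.

We also consider exact transformations that succeed only with some probability. A {\it PPT instrument} is a PPT channel followed by a local measurement that declares success or failure. For $\gamma>0$, define $r_\gamma(p\to q)$ in the same way as $r(p\to q)$, but require only that a PPT instrument produce $\psi_q^{\otimes m_n}$ exactly with probability at least $2^{-\gamma n}$.

\begin{theorem}\label{thm:rates}
For entangled $p,q\in\mc P$ and $\gamma>0$,
\begin{align*}
r(p\to q)&=\min_{1/2\leq\alpha\leq\infty}\frac{H_\alpha(p)}{H_\alpha(q)},\\
r_\gamma(p\to q)&=\min_{1/2\leq\alpha<1}\frac{H_\alpha(p)+\gamma\alpha/(1-\alpha)}{H_\alpha(q)}.
\end{align*}
\end{theorem}

\begin{proof}
The upper bound on $r$ follows from Proposition \ref{prop:strict}. If $a,b\in\N$ and $a/b$ is smaller than the first minimum, then $H_\alpha(p^{\otimes b})>H_\alpha(q^{\otimes a})$ on $[1/2,\infty]$. So $p^{\otimes bk}\to q^{\otimes ak}$ for all large $k$. Discarding fewer than $b$ spare copies shows that the rate $a/b$ is achievable.

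For the upper bound on $r_\gamma$, apply Lemma \ref{lem:W} to the successful branch of the instrument, and then use \eqref{eq:int1}. For $1/2<\alpha<1$ this gives
$$
n(1-\alpha)H_\alpha(p)\geq-\gamma\alpha n+m_n(1-\alpha)H_\alpha(q).
$$
The case $\alpha=1/2$ follows by continuity.

Now let $R>0$ be smaller than the second minimum. Put $m=\lfloor Rn\rfloor$ and
$$
y=\big((2^{-\gamma n})\otimes q^{\otimes m}\big)\oplus(1-2^{-\gamma n}).
$$
For $1/2\leq\alpha<1$ we have
$$
\sum_iy_i^\alpha\leq1+2^{n\kappa(\alpha)},\qquad\kappa(\alpha):=(1-\alpha)RH_\alpha(q)-\gamma\alpha .
$$
Choose $\alpha_0\in(1/2,1)$ with $\kappa(\alpha_0)\leq0$. For $\alpha\geq\alpha_0$ and large $n$,
$$
H_\alpha(y)\leq H_{\alpha_0}(y)\leq\frac{1}{1-\alpha_0}<nH_\infty(p)\leq H_\alpha(p^{\otimes n}).
$$
On the compact interval $[1/2,\alpha_0]$, the choice of $R$ gives $\max\{\kappa(\alpha),0\}<(1-\alpha)H_\alpha(p)$. So $H_\alpha(y)<H_\alpha(p^{\otimes n})$ on this interval too, for large $n$.

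Fix such an $n$. Theorem \ref{thm:main} gives $p^{\otimes nk}\to y^{\otimes k}$ for all large $k$. A local measurement selects the first summand in each of the $k$ factors. It succeeds with probability $2^{-\gamma nk}$ and leaves $\psi_q^{\otimes mk}$. Thus the rate $\lfloor Rn\rfloor/n$ is achievable, and $n$ can be taken arbitrarily large.
\end{proof}

For finite Schmidt rank, the corresponding LOCC formulas \cite{Jensen,JV} have the same form, with the lower limit $1/2$ replaced by 0.

\subsection{Other classes of operations}

In this subsection all systems are finite dimensional. A channel is {\it non-entangling} if it maps separable states to separable states. It is {\it dually non-entangling} if, in addition, its adjoint maps separable positive operators to separable ones \cite{CdVGG}.

Let $\mc O_{\min}$ be the class of channels that are both PPT and dually non-entangling. It is closed under composition and contains LOCC. Let $\mc O_{\max}$ be the class of channels that map product states to states with positive partial transpose. The PPT, non-entangling and dually non-entangling channels all lie between these two classes.

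\begin{theorem}\label{thm:classes}
Let $\mc O_{\min}\subseteq\mc O\subseteq\mc O_{\max}$, and let $p\neq q$ be finite elements of $\mc P$. For a catalytic transformation of $\psi_p$ into $\psi_q$ in $\mc O$, with a pure catalyst, it is sufficient that $H_\alpha(p)>H_\alpha(q)$ on $[1/2,\infty)$, and it is necessary that this holds on $(1/2,\infty)$. Strict inequality on $[1/2,\infty]$ is sufficient for a transformation in large samples. If $p$ and $q$ are entangled, the optimal deterministic rate in $\mc O$ equals $r(p\to q)$.
\end{theorem}

\begin{proof}
The necessary condition and the upper bound on the rate follow from Proposition \ref{prop:strict}(a).

For the other direction, order the finite Schmidt sequences by finite chains of moves $x\oplus z\rightsquigarrow y\oplus z$ of two kinds. In the first kind, $\|x\|=\|y\|$ and $y$ majorizes $x$. In the second, $x=(m)\otimes u_K$ and $y=(m)\otimes q'$, where $q'$ and $K$ satisfy the hypothesis of Lemma \ref{lem:dilute}. This is a semiring preorder, because the product of a move with a finite sequence is a finite chain of moves. For finite sequences, the proofs of Propositions \ref{prop:pu} and \ref{prop:spectrum}, and the constructions in Theorem \ref{thm:main} and for the deterministic rate, use only these moves. So it suffices to implement each move in $\mc O_{\min}$.

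Moves of the first kind are LOCC. For the second kind, keep the notation of Lemma \ref{lem:dilute}, and let $C\otimes D$ be the space carrying $\psi_z$. Take the channel $\Lambda\otimes{\rm id}$ from the proof of Lemma \ref{lem:compat}, with $w=(m)$, and restrict it to the relevant local subspaces. This gives a PPT channel $\Lambda_z$ with input space $(\C^K\oplus C)\otimes(\C^K\oplus D)$. It is the channel \eqref{eq:channel} with the two vacuum levels replaced by $C$ and $D$, on which it acts as the identity.

\smallskip
{\it The channel is non-entangling.} On the product vector $(a\oplus c)\otimes(b\oplus d)$ its output is
\begin{equation}\label{eq:out}
[g\varphi+c\otimes d]+\big(\|a\|^2\|b\|^2-|g|^2\big)\tau\otimes\tau+\|a\|^2\tau\otimes[d]+\|b\|^2[c]\otimes\tau ,
\end{equation}
where $g=\<\Phi,a\otimes b\>$ satisfies $|g|\leq\|a\|\|b\|/\sqrt K$. Since $s^2\leq K$, we can choose $\mu,\nu\in\C$ with $\mu\nu=gs$, $|\mu|\leq\|a\|$ and $|\nu|\leq\|b\|$. Let $v=\sum_k\zeta_k\sqrt{\tau_k}\,|k\>$, where the $\zeta_k$ are independent uniform phases. The average of $[(\mu v\oplus c)\otimes(\nu\bar v\oplus d)]$ is the separable operator
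$$
[g\varphi+c\otimes d]+s^2|g|^2\sum_{k\neq l}\tau_k\tau_l|kl\>\<kl|+|\mu|^2\tau\otimes[d]+|\nu|^2[c]\otimes\tau .
$$
Since $(1+s^2)|g|^2\leq\|a\|^2\|b\|^2$, the difference between \eqref{eq:out} and this operator is a sum of positive product operators.

\smallskip
{\it The adjoint preserves separability.} Take a product vector $(a\oplus c)\otimes(b\oplus d)$ in the output space. The adjoint maps its projector to
\begin{equation}\label{eq:adj}
[g\Phi+c\otimes d]+AB\,(\Pi\otimes\Pi-[\Phi])+A\,\Pi\otimes[d]+B\,[c]\otimes\Pi .
\end{equation}
Here $A=\<a,\tau a\>$, $B=\<b,\tau b\>$ and $g=\<\varphi,a\otimes b\>$, so that $|g|^2\leq s^2AB\leq KAB$. Choose $\mu,\nu$ with $\mu\nu=g\sqrt K$, $|\mu|^2\leq KA$ and $|\nu|^2\leq KB$. Let $v$ be a uniformly random unit vector in $\C^K$. The average of $[(\mu v\oplus c)\otimes(\nu\bar v\oplus d)]$ is now
$$
[g\Phi+c\otimes d]+\frac{|g|^2}{K+1}(\Pi\otimes\Pi-[\Phi])+\frac{|\mu|^2}{K}\Pi\otimes[d]+\frac{|\nu|^2}{K}[c]\otimes\Pi .
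$$
The difference between \eqref{eq:adj} and this operator is a non-negative combination of positive product operators and $\Pi\otimes\Pi-[\Phi]$. The latter is separable, being proportional to the average of $[v\otimes\bar v']$ over orthonormal pairs $v,v'$.
\end{proof}

\begin{remark}
The conclusions of Theorem \ref{thm:classes} also hold in the resource theory of coherence, for the states $\sum_i\sqrt{p_i}\,|i\>$ and the maximally incoherent operations, which map diagonal states to diagonal states \cite{CG}. Lemma \ref{lem:W} holds with $|i\>$ in place of $|ii\>$, because a diagonal state has overlap at most $\lambda^2$ with $\eta$. Moves of the first kind are implemented by the Kraus operators $E_j$ alone. For the second kind, read $\Phi$ and $\varphi$ as single-party vectors and use
$$
X\mapsto MXM^*+\tr\big((\Pi-[\Phi])X\big)\frac{K\tau-[\varphi]}{K-1},\qquad M=|\varphi\>\<\Phi|\oplus I .
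$$
This is a channel because $[\varphi]\leq s^2\tau$. It sends each of the $K$ basis states in the range of $\Pi$ to $\tau$, and it fixes the other basis states.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have characterized catalytic PPT transformations between pure states of finite negativity by strict inequalities for the R\'enyi entropies of order $\alpha\in[1/2,\infty)$. Together with $H_\infty$, these entropies determine the exact conversion rates and generate all additive PPT monotones of pure states. The passage from LOCC to PPT thus removes precisely the constraints of order below $1/2$. For finite Schmidt rank, passing to non-entangling operations does not improve the deterministic rates any further.

Two boundary cases are not decided here. The first is large-sample convertibility when $H_\infty(p)=H_\infty(q)$. The cancellation used in Theorem \ref{thm:main} produces a catalyst in this case, but it does not apply to tensor powers. The second is catalytic convertibility under the classes of Theorem \ref{thm:classes} that contain non-PPT channels, when $H_{1/2}(p)=H_{1/2}(q)$. There the proof of Proposition \ref{prop:strict}(b) is not available.

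The single-copy problem without a catalyst also remains open. Lemma \ref{lem:W} gives necessary conditions for it, and the moves of Section \ref{sec:semiring} give sufficient ones. We do not know whether $p\to q$ implies $p\succeq q$, although our results show that the two relations have the same catalytic closure.

\begin{thebibliography}{99}

\bibitem{AN} G. Aubrun and I. Nechita, Catalytic majorization and $\ell_p$ norms, Commun. Math. Phys. {\bf 278}, 133--144 (2008).

\bibitem{APE} K. Audenaert, M. B. Plenio and J. Eisert, Entanglement cost under positive-partial-transpose-preserving operations, Phys. Rev. Lett. {\bf 90}, 027901 (2003).

\bibitem{CdVGG} E. Chitambar, J. I. de Vicente, M. W. Girard and G. Gour, Entanglement manipulation beyond local operations and classical communication, J. Math. Phys. {\bf 61}, 042201 (2020).

\bibitem{CG} E. Chitambar and G. Gour, Comparison of incoherent operations and measures of coherence, Phys. Rev. A {\bf 94}, 052336 (2016).

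\bibitem{FFHT} M. U. Farooq, T. Fritz, E. Haapasalo and M. Tomamichel, Matrix majorization in large samples, IEEE Trans. Inf. Theory {\bf 70}, 3118--3144 (2024).

\bibitem{FritzII} T. Fritz, Abstract Vergleichsstellens\"atze for preordered semifields and semirings II, arXiv:2112.05949.

\bibitem{GG} V. Gheorghiu and R. B. Griffiths, Separable operations on pure states, Phys. Rev. A {\bf 78}, 020304(R) (2008).

\bibitem{Haapasalo25} E. Haapasalo, Barycentric decompositions for extensive monotone divergences, arXiv:2509.18725.

\bibitem{Haapasalo26} E. Haapasalo, Multivariate majorization of continuous statistical experiments, arXiv preprint (June 2026).

\bibitem{Ishizaka} S. Ishizaka, Binegativity and geometry of entangled states in two qubits, Phys. Rev. A {\bf 69}, 020301(R) (2004); Bound entanglement provides convertibility of pure entangled states, Phys. Rev. Lett. {\bf 93}, 190501 (2004).

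\bibitem{Jensen} A. K. Jensen, Asymptotic majorization of finite probability distributions, IEEE Trans. Inf. Theory {\bf 65}, 8131--8139 (2019).

\bibitem{JV} A. K. Jensen and P. Vrana, The asymptotic spectrum of LOCC transformations, IEEE Trans. Inf. Theory {\bf 66}, 155--166 (2020).

\bibitem{JP} D. Jonathan and M. B. Plenio, Entanglement-assisted local manipulation of pure quantum states, Phys. Rev. Lett. {\bf 83}, 3566 (1999).

\bibitem{Klimesh} M. Klimesh, Inequalities that collectively completely characterize the catalytic majorization relation, arXiv:0709.3680.

\bibitem{MW} W. Matthews and A. Winter, Pure-state transformations and catalysis under operations that completely preserve positivity of partial transpose, Phys. Rev. A {\bf 78}, 012317 (2008).

\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz, From Blackwell dominance in large samples to R\'enyi divergences and back again, Econometrica {\bf 89}, 475--506 (2021).

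\bibitem{Nielsen} M. A. Nielsen, Conditions for a class of entanglement transformations, Phys. Rev. Lett. {\bf 83}, 436 (1999).

\bibitem{Petz} D. Petz, Quasi-entropies for finite quantum systems, Rep. Math. Phys. {\bf 23}, 57--65 (1986).

\bibitem{Rains} E. M. Rains, A semidefinite program for distillable entanglement, IEEE Trans. Inf. Theory {\bf 47}, 2921--2933 (2001).

\bibitem{RFWG} B. Regula, K. Fang, X. Wang and M. Gu, One-shot entanglement distillation beyond local operations and classical communication, New J. Phys. {\bf 21}, 103017 (2019).

\bibitem{Turgut} S. Turgut, Catalytic transformations for bipartite pure states, J. Phys. A {\bf 40}, 12185 (2007).

\bibitem{ZHC} H. Zhu, M. Hayashi and L. Chen, Coherence and entanglement measures based on R\'enyi relative entropies, J. Phys. A {\bf 50}, 475303 (2017).

\end{thebibliography}

\end{document}
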